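# Minimax Posterior Contraction in Group-Sparse Multivariate Regression with a Large Unknown Covariance Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian group-sparse regression with $n$ observations, $d$ correlated responses and an unknown, unstructured covariance matrix. Ning, Jeong and Ghosal obtained a squared contraction rate containing the term $d^2\log n/n$, which is required to vanish. We show that the regression coefficients do not pay this price. When $d$ is at most a small multiple of $n$, every prior on well-conditioned covariance matrices gives them the minimax rate for known covariance, with no condition on the design, the signal size or the sparsity. For two standard priors, the covariance matrix simultaneously contracts at a rate that is minimax in the worst case over designs. The term also disappears for the original prior and for the inverse Wishart prior. Counterexamples show that our growth conditions have the right order. The main tool is a fractional moment bound for the integrated likelihood ratio that involves neither prior mass nor entropy in the covariance parameter.

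**Keywords:** covariance matrix; FKG inequality; group sparsity; minimax rate; multivariate linear regression; posterior contraction rate.

## 1. Introduction

Frequentist guarantees for Bayesian variable selection are well developed when the noise level is fixed. Castillo et al. (2015) treated spike-and-slab priors, and Gao et al. (2020) obtained exact minimax rates in general structured linear models with a fixed working covariance. With many correlated responses the covariance is itself a large parameter, and we ask what it costs to put a prior on it.

The model is
$$Y=X\beta+E,$$
where $Y$ is $n\times d$ and the rows of $E$ are independent $\mathcal N(0,\Sigma)$ vectors. The fixed $n\times p$ design is divided into groups $X_1,\dots,X_G$ with $p_1,\dots,p_G$ columns. The block $\beta_{jk}\in\mathbb R^{p_j}$ links group $j$ to response $k$. The true values are $\beta_0$ and $\Sigma_0$, and $\beta_0$ has $s_0$ non-zero blocks. Put $p_{\max}=\max_jp_j$ and $\ell=\log G\vee p_{\max}\log n$.

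Ning, Jeong and Ghosal (2020, Theorem 3.1), hereafter NJG, proved that $n^{-1}\|X(\beta-\beta_0)\|_F^2$ and $\|\Sigma-\Sigma_0\|_F^2$ are, under the posterior, of order at most
$$\frac{s_0\ell+d^2\log n}{n}.\tag{1.1}$$
They assume that (1.1) tends to zero and that $\beta_0$ is not too large. For an inverse Wishart prior their bound has $d^3$ in place of $d^2$.

Later work retains a covariance term or restricts the model. Zhang and Ghosh (2019) treat continuous shrinkage priors, again with the term $d^2\log n/n$. Jeong and Ghosal (2021) give conditions under which a nuisance parameter does not affect the rate for the coefficients. Their prior concentration condition, however, requires $d^2=o(n)$ for an unstructured covariance. Shen and Deshpande (2022) assume a sparse precision matrix and obtain one rate for both parameters. Sarkar et al. (2023) allow $d=o(n)$, but in a non-sparse model with $p=o(n)$.

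We separate the two rates and let $d$ be proportional to $n$.

1. With an elliptical prior on the coefficients, *every* prior on well-conditioned covariance matrices gives an oracle inequality at the minimax rate (Theorem 3.1).
2. Truncated versions of the NJG and inverse Wishart priors give $\Sigma$ the squared rate $d^2/n+\min(R/n,R^2/n^2)$, where $R/n$ is the squared rate of the coefficients.
3. Under the prior and hypotheses of NJG, the coefficients contract at squared rate $s_0\ell/n$. This persists when $d+s_0\ell$ is a small multiple of $n$, provided that the dimension prior decays fast enough or the covariance prior is inverse Wishart (Theorem 3.2).
4. We prove matching lower bounds and show that the growth conditions cannot be dropped (Propositions 3.5 and 3.6).

A joint testing argument has to pay for all $d(d+1)/2$ covariance parameters. We instead integrate $\Sigma$ out and use rotation invariance in the sample space. This expresses the derivative of a fractional moment of the likelihood ratio through a tilted Wishart matrix, which we control by the FKG inequality. The use of that inequality for the eigenvalues arising in multivariate analysis goes back to Perlman and Olkin (1980). For the inverse Wishart prior we use the superharmonicity of powers of determinants, due to Matsuda and Komaki (2015) and Matsuda and Strawderman (2022).

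We write $\|\cdot\|$ for the Euclidean or spectral norm, $\langle A,B\rangle=\operatorname{tr}(A'B)$, and $\|X\|_\circ=\max_j\|X_j\|$. The set $\mathcal H(K)$ consists of the symmetric $d\times d$ matrices with eigenvalues in $[1/K,K]$. A support is a set $S\subset\{1,\dots,G\}\times\{1,\dots,d\}$, with $s=|S|$. The support of $\beta$ is $S_\beta$, and $S_0=S_{\beta_0}$. Define
$$V_S=\{X\beta:S_\beta\subset S\},\qquad q_S=\dim V_S,\qquad r(S)=q_S+s\log(eGd/s),$$
with $r(\emptyset)=0$. Then $q_S\le\sum_{(j,k)\in S}p_j$ and
$$\sum_Se^{-2r(S)}\le2.\tag{1.2}$$
Let $\psi(x)=\min(x,x^2)$. Constants $c,C,M$ may change from line to line. They depend only on $K$ below and on the fixed constants in the priors.

Section 2 specifies the priors, Section 3 states the results, and Section 4 proves them.

## 2. Prior specifications

The coefficients and the covariance matrix are independent a priori. Throughout, $K\ge2$ is fixed and $\Sigma_0\in\mathcal H(K)$.

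### 2.1. Prior for regression coefficients

The *elliptical prior* is a version of the prior of Gao et al. (2020). For $D>0$ and $0<\lambda\le1$, draw $S$ and $\mu\in V_S$ from
$$\Pi(S,d\mu)\propto\exp\{-Dr(S)-\lambda\|\mu\|_F\}\,d\mu,$$
where $d\mu$ is Lebesgue measure on $V_S$. Let $\beta$ be the matrix of least norm supported in $S$ with $X\beta=\mu$. No constant below depends on $\lambda$, except in Proposition 3.6, where $\lambda$ is fixed.

The *group-lasso prior* is that of NJG. Draw $s$ from a distribution $\pi$, then $S$ uniformly among supports of size $s$. The blocks in $S$ are independent with densities proportional to $e^{-\lambda_k\|\beta_{jk}\|}$, so $\lambda_k\|\beta_{jk}\|$ is Gamma$(p_j,1)$. With this prior we impose their conditions.

**Assumption 1.** For fixed positive constants $A_i,B_i$, and for all $1\le s\le Gd$ and $k\le d$,
$$A_1e^{-A_3\ell}\le\frac{\pi(s)}{\pi(s-1)}\le A_2e^{-A_4\ell},\qquad \frac{e^{-B_2\ell/p_{\max}}}{B_1}\le\frac{\lambda_k}{\|X\|_\circ}\le B_3\sqrt\ell.$$
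Moreover, $(\max_k\lambda_k)\sum_{j,k}\|\beta_{0,jk}\|\le s_0\ell$.

### 2.2. Prior for the covariance matrix

Under the *spectral prior* of NJG, the eigenvector matrix of $\Sigma$ is Haar distributed. Independently, the eigenvalues are i.i.d. with an inverse Gaussian density proportional to $x^{-3/2}e^{-\theta_1x-\theta_2/x}$, for fixed $\theta_1,\theta_2>0$.

Under the *inverse Wishart prior*, $\Sigma^{-1}\sim\mathcal W_d(\nu,\Psi^{-1})$, with an integer $\nu\in[d,Kd]$ and $\Psi\in\mathcal H(K)$.

A *truncated* prior is one of these conditioned on $\Sigma\in\mathcal H(K)$.

## 3. Main results

### 3.1. Posterior contraction rate

The benchmark for the coefficients is
$$R=\inf_\beta\big\{\|X(\beta-\beta_0)\|_F^2+r(S_\beta)\big\}\le\sum_{(j,k)\in S_0}p_j+s_0\log(eGd/s_0).$$

**Theorem 3.1.** There are $c_0,D_0>0$, depending only on $K$, with the following property. Let $d\le c_0n$, use the elliptical prior with $D\ge D_0$, and give $\Sigma$ any prior supported on $\mathcal H(K)$. Then for every $X$, every $\beta_0$ and every $t\ge1$,
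$$\mathbb E_0\Pi\big(\|X(\beta-\beta_0)\|_F^2+r(S)>M(R+t)\mid Y\big)\le e^{-t}.\tag{3.1}$$
For either truncated prior and $1\le t\le n$,
$$\mathbb E_0\Pi\Big(\|\Sigma-\Sigma_0\|_F^2>M\Big\{\frac{d(d+t)}n+\psi\Big(\frac Rn\Big)\Big\}\Bigm|Y\Big)\le Ce^{-t}.\tag{3.2}$$
For the truncated inverse Wishart prior, $\Sigma_0\in\mathcal H(K/2)$ and $1\le t\le n$,
$$\mathbb E_0\Pi\Big(\|\Sigma-\Sigma_0\|^2>M\Big\{\frac{d+t}n+\frac{R^2}{n^2}\Big\}\Bigm|Y\Big)\le Ce^{-t}.\tag{3.3}$$

**Remark 1.** In (3.1) the covariance prior need not put mass near $\Sigma_0$, and $R$ may be much larger than $n$. Integrating over $t$ bounds the expected posterior losses by multiples of
$$R+1\qquad\text{and}\qquad\min\{d^2/n+\psi(R/n),\,d\}.\tag{3.4}$$

**Remark 2.** When $d>c_0n$, the point mass at $I_d$ satisfies (3.1)–(3.3). The last two bounds are then trivial, and the first follows from the same proof or from the theory of Gao et al. (2020). Hence the rates (3.4) are attained by a posterior for all $n$ and $d$.

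The next two results concern priors without truncation.

**Theorem 3.2.** Use the group-lasso prior under Assumption 1, with $s_0\ge1$. There are $c_0,A^*>0$, where $A^*$ depends only on $K,B_2,\theta_1,\theta_2$, with the following property. Suppose that $d+s_0\ell\le c_0n$ and that one of the following holds:

(a) $\Sigma$ has the inverse Wishart prior;

(b) $\Sigma$ has the spectral prior and $A_4\ge A^*$;

(c) $\Sigma$ has the spectral prior and the growth conditions of NJG hold, namely $G\ge n^c$ for some $c>0$ and $s_0\ell+d^2\log n=o(n)$.

Then, as $n\to\infty$, uniformly over the true values and for any $t_n\to\infty$,
$$\mathbb E_0\Pi\big(\|X(\beta-\beta_0)\|_F^2+s\ell>Ms_0\ell\mid Y\big)\to0,$$
$$\mathbb E_0\Pi\Big(\|\Sigma-\Sigma_0\|_F^2>M\Big\{\frac{d(d+t_n)}n+\Big(\frac{s_0\ell}n\Big)^2\Big\}\Bigm|Y\Big)\to0.$$

Taking $t_n=\log n$ in case (c) recovers (1.1), so both conclusions of NJG are sharpened under their own hypotheses. The logarithm in $p_{\max}\log n$ can be removed by changing the coefficient prior.

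**Theorem 3.3.** There are $c_1,D_0>0$, depending only on $K$, with the following property. Use the inverse Wishart prior, and the elliptical prior with $D\ge D_0$ conditioned on $r(S)\le c_1n$. Let $c_0=c_0(K,D)$ be small, and suppose that $d+r(S_0)\le c_0n$ and $\lambda\|X\beta_0\|_F\le r(S_0)+1$. Then (3.1)–(3.3) hold for all $\Sigma_0\in\mathcal H(K)$ and $1\le t\le c_0n$, with $r(S_0)$ in place of $R$ and right sides $Ce^{-t}$.

**Remark 3.** Two tuning restrictions remain. The elliptical prior needs $D$ large in terms of $K$. For the spectral prior outside the range (c), we have not proved Theorem 3.2 for small $A_4$.

### 3.2. Dimensionality and recovery

NJG bound the posterior dimension by a multiple of $s_0\vee(d^2\log n/\ell)$. Theorem 3.2 removes the second term. Let $\phi^2(u)$ be the infimum of $\|X\beta\|_F^2/(\|X\|_\circ^2\|\beta\|_F^2)$ over $\beta\ne0$ with at most $u$ non-zero blocks. Applying this definition to $\beta-\beta_0$ gives the following.

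**Corollary 3.4.** In the setting of Theorem 3.2, with posterior probability tending to one,
$$s\le Ms_0,\qquad\|\beta-\beta_0\|_F^2\le\frac{Ms_0\ell}{\|X\|_\circ^2\,\phi^2((M+1)s_0)}.$$

### 3.3. Optimality

The following bounds match (3.4). Parts (i) and (ii) are standard packing arguments; compare Lounici et al. (2011) for (i). Part (iii) extends to many responses the construction used for one response by Verzelen and Gassiat (2018).

**Proposition 3.5.** Consider minimax risks over $s_0\le s$ and $\Sigma_0\in\mathcal H(2)$, where $1\le s\le Gd$ and $n\ge2$.

(i) Suppose that all $p_j=p_*$, and that $\|Xb\|^2\asymp n\|b\|^2$ for vectors $b$ supported on at most $2\lceil s/d\rceil$ groups. The risk for $\|X(\hat\beta-\beta_0)\|_F^2$ is at least a multiple of $sp_*+s\log(eGd/s)$.

(ii) For every design, the risk for $\|\hat\Sigma-\Sigma_0\|_F^2$ is at least $c\min(d^2/n,d)$.

(iii) If all $p_j=1$ and $n^4\le G\le e^n$, then for some design the latter risk is also at least $c\min\{\psi(s\log G/n),d\}$.

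Finally, the growth conditions are needed.

**Proposition 3.6.** (i) Let $d/n\to\infty$ and $K=96$, and use the elliptical prior with fixed $D\ge6K$. There are a design, a prior on $\mathcal H(K)$, true values with $R=0$, and $\epsilon>0$, such that
$$\Pi\big(\|X(\beta-\beta_0)\|_F^2>\epsilon d\mid Y\big)\to1\quad\text{in probability}.$$

(ii) Let $d\to\infty$, $d^3\le n$, $p_j=1$ and $G=\lceil e^{n/\sqrt d}\rceil$. Use either untruncated covariance prior. For the coefficients use the group-lasso prior with $\lambda_k\le\|X\|_\circ$, or the elliptical prior with fixed $\lambda$ and $D\ge4$. There are true values with one active predictor per response, satisfying the signal bound of Assumption 1 in the first case, such that
$$\Pi\big(\|X(\beta-\beta_0)\|_F^2\ge d\,s_0\ell/2\mid Y\big)\to1\quad\text{in probability}.$$

In (ii), $s_0\ell/n\asymp\sqrt d$ may diverge arbitrarily slowly. The untruncated priors fail because they explain a signal shared by all responses as a large eigenvalue of $\Sigma$. The truncated priors with the elliptical prior remain optimal there, by Theorem 3.1.

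## 4. Proofs

### 4.1. The integrated likelihood

Since $d\ge1$, the condition $d\le c_0n$ allows us to take $n$ large. Write $\Omega=\Sigma^{-1}$ and $E=Y-X\beta_0$. For $W\succeq0$ define
$$\Phi(W)=-\log\int(\det\Omega)^{n/2}e^{-\operatorname{tr}(\Omega W)/2}\,d\Pi(\Sigma).$$
Let $\Pi_W$ be the probability measure proportional to the integrand, and let $\bar\Omega(W)$ be the mean of $\Omega$ under it. Then $\nabla\Phi=\bar\Omega/2$, so $\Phi$ is increasing in the Loewner order. Put
$$W_\Delta=(E-\Delta)'(E-\Delta),\qquad L(\Delta)=\Phi(W_0)-\Phi(W_\Delta).$$
With $\Delta=X(\beta-\beta_0)$, the marginal posterior of the coefficients is proportional to $e^{L(\Delta)}d\Pi$. The conditional posterior of $\Sigma$ is $\Pi_{W_\Delta}$.

Jensen's inequality under $\Pi_{W_\Delta}$ gives
$$L(\Delta+H)\ge L(\Delta)+\langle(E-\Delta)\bar\Omega(W_\Delta),H\rangle-\tfrac12\|\bar\Omega(W_\Delta)\|\,\|H\|_F^2.$$
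Thus, for $\zeta$ standard Gaussian in $V_S$,
$$L(\Delta)\le\mathbb E_\zeta L(\Delta+\zeta)+\tfrac12q_S\|\bar\Omega(W_\Delta)\|.\tag{4.1}$$

We use two known facts.

**(F1)** The largest singular value of a standard Gaussian $m\times d$ matrix exceeds $\sqrt m+\sqrt d+x$ with probability at most $e^{-x^2/2}$. For $m\ge d$, the same bound holds for the smallest one falling below $\sqrt m-\sqrt d-x$ (Davidson and Szarek, 2001, Theorem II.13).

In particular, $\mathcal E=\{W_0/n\in\mathcal H(2K)\}$ has probability at least $1-2e^{-cn}$ when $c_0$ is small. Let $P_S$ project $\mathbb R^n$ onto the span of all columns of the matrices in $V_S-X\beta_0$. Its rank is at most $q_S+d$. By (F1) and (1.2), with probability at least $1-2e^{-t}$,
$$\|P_SE\|^2\le C\{r(S)+d+t\}\quad\text{for all }S.\tag{4.2}$$

**(F2)** For $m\ge d$, the ordered eigenvalues of $\mathcal W_d(m,I)$ have density
$$w_m(y)\propto\prod_iy_i^{(m-d-1)/2}e^{-y_i/2}\prod_{i<j}(y_i-y_j)_+,\qquad y\in(0,\infty)^d.$$
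It satisfies $w_m(y\vee z)w_m(y\wedge z)\ge w_m(y)w_m(z)$. By the FKG inequality, increasing functions of $y$ are nonnegatively correlated (Karlin and Rinott, 1980). Hence reweighting $w_m$ by an increasing function makes $y$ stochastically larger, and reweighting by a decreasing function makes it smaller. The same holds after rescaling $y$.

From now on $m=n-d\ge d$. The law of $E$ is invariant under left multiplication by orthogonal matrices. When bounding moments of $L(\Delta)$ for fixed $\Delta$, we may therefore assume that the last $m$ rows of $\Delta$ vanish. Let $v_1',\dots,v_d'$ be its other rows, and let $\partial_{i,v}$ differentiate in row $i$ in the direction $v$.

**Lemma 4.1.** Let $f(Z)$ and $g(Z)$ depend only on $Z'Z$, and put $\varphi(x)=\int f(Z)g(Z-\sqrt x\Delta)\,dZ$. If differentiation under the integral is permitted, then for $x>0$,
$$2\varphi'(x)=\frac1m\sum_{k\le d}\sum_{i>d}\int f(Z)\,(\partial_{i,v_k}^2g)(Z-\sqrt x\Delta)\,dZ.$$

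*Proof.* Regard the integral as a function of $(x_1,\dots,x_d)$, where row $k$ of the shift is $\sqrt{x_k}\,v_k'$. By a rotation of rows $k$ and $i$, inserting $uv_k'$ in a row $i>d$ has the same effect as replacing $x_k$ by $x_k+u^2$. Differentiate twice at $u=0$, sum over $k$, and average over $i$. ∎

**Lemma 4.2.** Suppose that $aI\preceq\Sigma_0^{1/2}\Omega\Sigma_0^{1/2}\preceq bI$ almost surely under the prior. Let $0<\alpha\le1/b$ and $\eta=\alpha(b-a)\le1/2$. For a universal constant $C_0$, put $\delta=C_0(\eta+\sqrt{d/n})$. Then for every $\Delta$,
$$\mathbb E_0e^{\alpha L(\Delta)}\le\exp\Big\{-\frac\alpha2(a-\alpha b^2-b\delta)\|\Delta\Sigma_0^{-1/2}\|_F^2\Big\},$$
$$\mathbb E_0e^{-\alpha L(\Delta)}\le\exp\big\{\alpha b(1+\delta)\|\Delta\Sigma_0^{-1/2}\|_F^2\big\}.$$

*Proof.* Whitening leaves $L$ unchanged, so assume $\Sigma_0=I$. Apply Lemma 4.1 with $g(Z)=e^{-\alpha\Phi(Z'Z)}$ and $f=f_0/g$, where $f_0$ is the density of $E$. Then $\varphi(x)=\mathbb E_0e^{\alpha L(\sqrt x\Delta)}$. The integrand and its derivatives are dominated by multiples of $f_0(Z)e^{C\|Z\|_F}$, so we may differentiate and integrate by parts.

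Put $\Omega_1=\bar\Omega(W_0)$ and $\Omega_2=\bar\Omega(W_{\sqrt x\Delta})$, and let $z_i'$ be row $i$ of $E$. For $i>d$,
$$\partial_{i,v}\log f(E)=-v'(I-\alpha\Omega_1)z_i,\qquad(\partial_{i,v}\log g)(E-\sqrt x\Delta)=-\alpha z_i'\Omega_2v.$$
Let $\tilde{\mathbb E}$ be expectation under the law of $E$ reweighted by $e^{\alpha L(\sqrt x\Delta)}$, and put $W=\sum_{i>d}z_iz_i'$. One integration by parts gives
$$2(\log\varphi)'(x)=-\alpha\sum_k\tilde{\mathbb E}\big[v_k'(I-\alpha\Omega_1)(W/m)\Omega_2v_k\big].\tag{4.3}$$
Since $\|I-\alpha\Omega_1\|\le1$, the term in brackets is at least
$$\big(a-\alpha b^2-b\|W/m-I\|\big)\|v_k\|^2.$$

It remains to show that $\tilde{\mathbb E}\|W/m-I\|\le\delta$. Condition on the first $d$ rows of $E$. The law of $W$ is then $\mathcal W_d(m,I)$ reweighted by $e^{h(W)}$, where
$$h(W)=\alpha\{\Phi(W+\Gamma_1)-\Phi(W+\Gamma_2)\}$$
for fixed $\Gamma_1,\Gamma_2\succeq0$. Note that $\|\nabla h\|\le\eta/2$.

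Condition also on the eigenvectors of $W$. Its ordered eigenvalues have density proportional to $w_m(y)e^{h(y)}$, with $|\partial h/\partial y_i|\le\eta/2$. Thus $h-\frac\eta2\sum y_i$ is decreasing and $h+\frac\eta2\sum y_i$ is increasing. By (F2), the eigenvalues lie stochastically between those of $\mathcal W_d(m,I/(1+\eta))$ and those of $\mathcal W_d(m,I/(1-\eta))$. Applying (F1) to the smallest and largest eigenvalues gives the claim.

Integrating (4.3) over $[0,1]$, with $\varphi(0)=1$, proves the first inequality. For the second, replace $\alpha$ by $-\alpha$ in (4.3) and use $\|I+\alpha\Omega_1\|\le2$. ∎

In particular, fix $K'\ge K$. There are $\alpha_0,\kappa,c_0\in(0,1)$, depending only on $K'$, such that every prior on $\mathcal H(K')$ satisfies
$$\mathbb E_0e^{\alpha L(\Delta)}\le e^{-\alpha\kappa\|\Delta\|_F^2},\qquad\mathbb E_0e^{-\alpha L(\Delta)}\le e^{C\|\Delta\|_F^2},\tag{4.4}$$
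whenever $0<\alpha\le\alpha_0$ and $d\le c_0n$. For the point mass at $I_d$, $L(\Delta)$ is Gaussian and (4.4) holds for every $d$.

**Lemma 4.3.** Use the inverse Wishart prior and put $\rho(\Delta)=n\log(1+\|\Delta\|_F^2/n)$. For each $\alpha\in(0,1)$ there are $\kappa,c_0>0$ such that, for $d\le c_0n$ and every $\Delta$,
$$\mathbb E_0\big[1_{\mathcal E}e^{\alpha L(\Delta)}\big]\le e^{-\kappa\rho(\Delta)}.$$

*Proof.* Put $T=\Psi+Z'Z$ and $\gamma=\alpha(n+\nu)$. Apply Lemma 4.1 with $g=(\det T)^{-\gamma/2}$ and the compactly supported function $f=1_{\mathcal E}f_0/g$. Direct differentiation gives
$$\frac{\partial_{i,v}^2g}{\gamma g}=-v'T^{-1}v+(\gamma+1)(v'T^{-1}z_i)^2+(v'T^{-1}v)(z_i'T^{-1}z_i).$$
Since $\sum_{i>d}z_iz_i'\preceq T$, the sum over $i>d$ is at most $-(m-d-1-\gamma)\,v'T^{-1}v$. For small $c_0$ we have $m-d-1-\gamma\ge(1-\alpha)n/2$. At $Z=E-\sqrt x\Delta$, on $\mathcal E$, we also have $\|T\|\le5K(n+x\|\Delta\|_F^2)$. Hence
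$$(\log\varphi)'(x)\le-\frac{\kappa n\|\Delta\|_F^2}{n+x\|\Delta\|_F^2}.$$
Integrate over $[0,1]$ and use $\varphi(0)\le1$. ∎

**Lemma 4.4.** Let $d\le n$ with $n$ large. Both priors of Section 2.2 have the following properties.

(i) $\|\bar\Omega(W)\|\le C\{1+n/(1+\mathrm{eig}_{\min}W)\}$ for all $W\succeq0$.

(ii) For each $K_1$ there is $K_2\ge2K$ such that $\Pi_W(\mathcal H(K_2)^c)\le Ce^{-cn}$ whenever $W/n\in\mathcal H(K_1)$.

(iii) After conditioning on $\mathcal H(K')$, where $K'\ge K$, for all $x>0$ and $u\ge1$,
$$\Pi(\|\Sigma-\Sigma_0\|_F\le ux)\le e^{Cud^2}\,\Pi(\|\Sigma-\Sigma_0\|_F\le x).$$

The constants in (ii) and (iii) may depend on $K_1$ and $K'$.

*Proof.* For the inverse Wishart prior, $\Omega\sim\mathcal W_d(n+\nu,(\Psi+W)^{-1})$ under $\Pi_W$. This gives (i), and (ii) follows from (F1). On $\mathcal H(K')$ the log prior density oscillates by at most $Cd^2$. This set is convex and contains $\Sigma_0$, so dilation about $\Sigma_0$ bounds the ratio of Lebesgue volumes in (iii) by $u^{d^2}$.

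For the spectral prior, condition on the eigenvectors $o_j$. Under $\Pi_W$ the eigenvalues of $\Omega$ are independent. The $j$th has the gamma law with shape $(n+1)/2$ and rate $b_j=\theta_2+o_j'Wo_j/2$, reweighted by the increasing function $e^{-\theta_1/\omega}$. Therefore $\mathbb E\omega^{-1}\le2b_j/(n-1)$. Integration by parts gives
$$b_j\mathbb E\omega=(n+1)/2+\theta_1\mathbb E\omega^{-1},$$
which proves (i). By Jensen's inequality, the density relative to the gamma law is at most $e^{2\theta_1b_j/(n-1)}$. Gamma tail bounds and a union bound give (ii).

For (iii), write $\Sigma=O\Lambda O'$, with $\Lambda$ ordered and $O$ independent and Haar distributed. Let $\Lambda_0$ contain the ordered eigenvalues of $\Sigma_0$, and put
$$F_1(x)=\Pi(\|\Lambda-\Lambda_0\|_F\le x),\qquad F_2(x)=\Pi(\|O\Lambda_0O'-\Sigma_0\|_F\le x).$$
The Hoffman–Wielandt and triangle inequalities give
$$F_1(x/2)F_2(x/2)\le\Pi(\|\Sigma-\Sigma_0\|_F\le x)\le F_1(x)F_2(2x).$$
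The density of $\Lambda$ is constant up to a factor $C^d$ on a convex set containing $\Lambda_0$. Hence $F_1(ux)\le(Cu)^dF_1(x/2)$. The part of the orbit of $\Sigma_0$ within distance $2ux$ is covered by $(1+8u)^{d^2}$ balls of radius $x/2$ centred on the orbit. By invariance each has mass $F_2(x/2)$. This proves (iii). ∎

**Lemma 4.5.** For the spectral prior there are $\alpha\in(0,1)$ and $\kappa,c_0>0$ such that, for $d\le c_0n$ and every $\Delta$,
$$\mathbb E_0\big[1_{\mathcal E}e^{\alpha L(\Delta)}\big]\le4e^{-\kappa\min(\|\Delta\|_F^2,\,n)}.\tag{4.5}$$

*Proof.* Choose $K_2$ by Lemma 4.4(ii) with $K_1=19K$. Define $\Phi^*$ and $L^*$ using the unnormalized restriction of the prior to $\mathcal H(K_2)$. Then $\Phi\le\Phi^*$ everywhere, and $\Phi^*\le\Phi+\log2$ on $n\mathcal H(19K)$.

Let $P$ project onto the $k$ left singular vectors of $\Delta$ whose singular values exceed $2\sqrt{2Kn}$. Put $\Delta_1=(I-P)\Delta$ and $\Gamma=(E-\Delta)'(I-P)(E-\Delta)$, so that
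$$W_{\Delta_1}=\Gamma+E'PE.$$
On $\mathcal E$, the matrix $P(E-\Delta)$ has $k$ singular values at least $\sqrt n$. Hence $W_\Delta\succeq W^*:=\Gamma+nQ$ for some projection $Q$ of rank $k$. Also $\|W^*\|\le19Kn$.

Raise all eigenvalues of $W^*$ below $x$ to $x$, and let $x$ run from $0$ to $n/(19K)$. By Lemma 4.4(i), the derivative of $\Phi$ along this path is at most $Cn/x$ times the number of raised eigenvalues. The endpoint lies in $n\mathcal H(19K)$ and dominates $W^*$. Therefore
$$\Phi(W_\Delta)\ge\Phi^*(W^*)-\log2-Cn\sum_i\log_+\frac{n}{19K\,\mathrm{eig}_i(W^*)}.$$
Fix a projection $P_0$ of rank $m$ with $P_0\Delta=0$. Then $W^*\succeq E'P_0E$. The last term is thus bounded in size by
$$\Xi=Cn\sum_i\log_+\frac n{19y_i},$$
where $y\sim w_m$ consists of the eigenvalues of $\Sigma_0^{-1/2}E'P_0E\Sigma_0^{-1/2}$. Since $2\nabla\Phi^*\in\mathcal H(K_2)$, we conclude that on $\mathcal E$,
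$$L(\Delta)\le L^*(\Delta_1)+\frac{K_2}2\|PE\|_F^2+\Xi-\frac{kn}{2K_2}+\log2.\tag{4.6}$$

We claim that $\mathbb E_0e^{3\alpha\Xi}\le2$ for small $\alpha$. Put $m'=\lceil m/2\rceil$. If $3\alpha Cn\le(m-m')/2$, then $w_me^{3\alpha\Xi}/w_{m'}$ is increasing. Write $\tilde{\mathbb E}$ and $\tilde{\mathbb P}$ for the density proportional to $w_me^{3\alpha\Xi}$. By (F2) and (F1),
$$\frac1{\mathbb E_0e^{3\alpha\Xi}}=\tilde{\mathbb E}e^{-3\alpha\Xi}\ge\tilde{\mathbb P}(y_d\ge n/19)\ge\mathbb P_{w_{m'}}(y_d\ge n/19)\ge\frac12.$$

For small $\alpha$, a chi-squared calculation gives $\mathbb E_0e^{3\alpha K_2\|PE\|_F^2/2}\le e^{kd}$. Moreover, (4.4) applies to $L^*$ with exponent $3\alpha$. Hölder's inequality and (4.6) now bound the left side of (4.5) by
$$4\exp\{-c\|\Delta_1\|_F^2+kd/3-\alpha kn/(2K_2)\}.$$
If $k=0$, then $\Delta_1=\Delta$. If $k\ge1$, the exponent is at most $-cn$ for small $c_0$. ∎

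**Lemma 4.6.** Use either prior of Section 2.2 conditioned on $\mathcal H(K')$, where $K'\ge K$. Let $d\le n$, $1\le t\le n$ and $x\ge0$, and put
$$\tau^2=d(d+t)/n+\psi(x/n).$$
With probability at least $1-Ce^{-t}$, simultaneously for all $S$ and $\Delta\in V_S-X\beta_0$ with $\|\Delta\|_F^2+r(S)\le x$,
$$\Pi_{W_\Delta}(\|\Sigma-\Sigma_0\|_F>M\tau)\le e^{-t}.$$
For the inverse Wishart prior and $\Sigma_0\in\mathcal H(K'/2)$, we have in addition
$$\Pi_{W_\Delta}\big(\|\Sigma-\Sigma_0\|>M\{\sqrt{(d+t)/n}+x/n\}\big)\le2e^{-t}.$$

*Proof.* Work on the event where (4.2) holds and $\|W_0/n-\Sigma_0\|\le C\sqrt{(d+t)/n}$. If $x\le n$, then
$$\|E'\Delta\|_F\le\|P_SE\|\,\|\Delta\|_F\le C\sqrt{(x+d+t)x}.$$
Consequently,
$$\|W_\Delta/n-\Sigma_0\|_F\le C\tau,\qquad\|W_\Delta/n-\Sigma_0\|\le C\{\sqrt{(d+t)/n}+x/n\}.\tag{4.7}$$
If $x>n$, use instead $\|E'\Delta\|_F\le C\sqrt{nx}$ and $|\langle\Omega-\Omega_0,\Delta'\Delta\rangle|\le K'x$. In both cases, with $u=\|\Sigma-\Sigma_0\|_F$,
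$$|\langle\Omega-\Omega_0,W_\Delta/n-\Sigma_0\rangle|\le C(u\tau+\tau^2).$$

Up to an additive constant, the log density of $\Pi_{W_\Delta}$ relative to the prior is
$$-\frac n2\Big\{\operatorname{tr}(\Omega\Sigma_0)-d-\log\det(\Omega\Sigma_0)+\langle\Omega-\Omega_0,W_\Delta/n-\Sigma_0\rangle\Big\}.$$
The first three terms in braces sum to a quantity comparable to $u^2$ on $\mathcal H(K')$. Lemma 4.4(iii) therefore gives
$$\Pi_{W_\Delta}(j\tau<u\le(j+1)\tau)\le\exp\{-cj^2n\tau^2+Cn\tau^2+C(j+1)d^2\}.$$
Since $n\tau^2\ge d^2\vee t$, summing over large $j$ proves the first assertion.

The second assertion is trivial unless $(d+t+x)/n$ is small. In that case, (4.7) and (F1) prove it for the untruncated conditional law $\Omega\sim\mathcal W_d(n+\nu,(\Psi+W_\Delta)^{-1})$. The resulting ball lies in $\mathcal H(K')$, so truncation only increases its mass. ∎

### 4.2. Proofs of the theorems

*Proof of Theorem 3.1.* Write $\mu_0=X\beta_0$ and $\Delta=\mu-\mu_0$. Take $\alpha=\alpha_0$ and $\kappa$ from (4.4), and set
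$$U_S=\sup_{\mu\in V_S}\big\{L(\Delta)+\tfrac\kappa2\|\Delta\|_F^2\big\}.$$
By (4.1) and Jensen's inequality, for each $\mu\in V_S$,
$$e^{\alpha L(\Delta)+\alpha\kappa\|\Delta\|_F^2/2}\le e^{\alpha Kq_S/2}\,\mathbb E_\zeta e^{\alpha L(\Delta+\zeta)+\alpha\kappa\|\Delta+\zeta\|_F^2/2}.$$
The density of $\zeta$ is at most one, so the expectation is bounded by the Lebesgue integral over $V_S$, which does not depend on $\mu$. Hence (4.4) gives
$$\mathbb E_0e^{\alpha U_S}\le e^{\alpha Kq_S/2}\int_{V_S}e^{-\alpha\kappa\|\Delta\|_F^2/2}\,d\mu\le e^{Cq_S}.\tag{4.8}$$

The posterior is proportional to
$$Q(S,d\mu)=\exp\{L(\Delta)-Dr(S)-\lambda\|\mu\|_F+\lambda\|\mu_0\|_F\}\,d\mu.$$
Let $J$ be the total mass of $Q$, and put $N=\int e^{\kappa(\|\Delta\|_F^2+r(S))/8}\,dQ$. We have
$$\lambda\big|\|\mu\|_F-\|\mu_0\|_F\big|\le\|\Delta\|_F\le\kappa\|\Delta\|_F^2/8+2/\kappa.$$
A Gaussian integral then yields $N\le C\sum_Se^{U_S-(D-C)r(S)}$. By subadditivity of $x\mapsto x^\alpha$, (4.8) and (1.2), we obtain $\mathbb E_0N^\alpha\le C$ for $D\ge D_0$.

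For the denominator, choose $\beta^*$, with support $S^*$ and $\Delta^*=X(\beta^*-\beta_0)$, such that $\|\Delta^*\|_F^2+r(S^*)\le R+1$. Keep only the model $S^*$, and bound its integral below by the expectation over $\mu=X\beta^*+\zeta$. Jensen's inequality and (4.1) give
$$\log J\ge L(\Delta^*)-Dr(S^*)-Kq_{S^*}/2-\|\Delta^*\|_F-\sqrt{q_{S^*}}.$$
Thus $\mathbb E_0J^{-\alpha}\le e^{C(R+1)}$, by (4.4).

Finally,
$$\Pi(\|\Delta\|_F^2+r(S)>x\mid Y)\le\min(1,e^{-\kappa x/8}N/J)\le(e^{-\kappa x/8}N/J)^{\alpha/2}.$$
The Cauchy–Schwarz inequality proves (3.1). For (3.2) and (3.3), apply Lemma 4.6 with $x=M(R+t)$, noting that $\psi(x/n)\le C\{\psi(R/n)+t/n\}$ for $t\le n$. ∎

*Proof of Theorem 3.2.* Put $C_*=2B_2+21$. We first arrange that (4.5) holds for an $\alpha\in(0,1)$ satisfying
$$(1-\alpha)C_*\le\alpha A_4/4.\tag{4.9}$$
In case (a), use Lemma 4.3 with $\alpha$ close to one. In case (b), use Lemma 4.5 and take $A^*=4C_*/\alpha$.

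In case (c), Theorem 3.1 of NJG states that $\|\Sigma-\Sigma_0\|_F^2$ contracts at the vanishing rate (1.1). To prove the assertion about the coefficients, we may therefore condition the prior on $\|\Sigma_0^{1/2}\Omega\Sigma_0^{1/2}-I\|\le\epsilon$, for any fixed $\epsilon>0$. Choose $\alpha$ satisfying (4.9), and then take $\epsilon$ small. Lemma 4.2 with $a=1-\epsilon$ and $b=1+\epsilon$ gives (4.5).

In every case $\|\bar\Omega(W)\|\le Cn$ for all $W$. For large $n$, we also have $\pi(0)\ge1/2$ and $\pi(s)\le e^{-3A_4s\ell/4}$. Put $H=e^{\ell/p_{\max}}\ge n$, and work on $\mathcal E$.

*The denominator.* The support $S_0$ has prior mass at least $e^{-Cs_0\ell}$. Given this support, the probability that $\beta_{jk}$ is within $\xi=n^{-4}/\|X\|_\circ$ of its true value is at least
$$e^{-\lambda_k\|\beta_{0,jk}\|}\,e^{-\lambda_k\xi}(\lambda_k\xi)^{p_j}/p_j!\ \ge\ e^{-\lambda_k\|\beta_{0,jk}\|-C\ell}.$$
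If this occurs for all blocks, then $\|\Delta\|_F\le n^{-3}$ and $|L(\Delta)|\le1$. By Assumption 1,
$$\int e^{L}\,d\Pi\ge e^{-Cs_0\ell}.\tag{4.10}$$

*The numerator.* Let $\mathcal B$ be the set where $s\le n^4$ and all $\lambda_k\|\beta_{jk}\|\le n^4$. Gamma tail bounds give $\Pi(\mathcal B^c)\le e^{-n^4/4}$. Since $L\le\Phi(W_0)-\Phi(0)\le Cn^3$, the set $\mathcal B^c$ has negligible posterior mass.

On $\mathcal B$ we have $\|\Delta\|_F\le2B_1H^{B_2+8}$. On this ball, $L(\Delta)$ and $\|\Delta\|_F^2$ are Lipschitz with constant $H^{B_2+10}$. Partition the range of each block into at most $H^{(2B_2+19)p_j}$ sets of diameter at most $H^{-B_2-14}/\|X\|_\circ$. There are at most $e^{2s\ell}$ supports of size $s$. Hence the part of $\mathcal B$ with dimension $s$ splits into at most $e^{C_*s\ell}$ cells, on each of which both functions oscillate by at most one.

Define
$$N=\int_{\mathcal B}\exp\Big\{L(\Delta)+\frac\kappa\alpha\min(\|\Delta\|_F^2,n)+\frac{A_4}4s\ell\Big\}\,d\Pi.$$
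By Hölder's inequality, the sum of $\Pi(\text{cell})^\alpha$ over cells of dimension $s$ is at most $e^{(1-\alpha)C_*s\ell}\pi(s)^\alpha$. Apply (4.5) at one fixed point of each cell. By subadditivity and (4.9),
$$\mathbb E_0[1_{\mathcal E}N^\alpha]\le C\sum_se^{(1-\alpha)C_*s\ell+\alpha A_4s\ell/4}\,\pi(s)^\alpha\le C.$$
Together with (4.10), this shows that $\min(\|\Delta\|_F^2,n)+s\ell\le Ms_0\ell$ with posterior probability tending to one. Taking $c_0\le1/(8KM)$ proves the first assertion.

For such $\Delta$, on $\mathcal E$, we have $W_\Delta/n\in\mathcal H(8K)$. By Lemma 4.4(ii), truncating $\Pi_{W_\Delta}$ to $\mathcal H(K_2)$ changes it by at most $Ce^{-cn}$ in total variation. Since $r(S)\le4s\ell$, Lemma 4.6 with $t=t_n\wedge n$ proves the second assertion. ∎

*Proof of Theorem 3.3.* By (4.2), if $c_1$ and $c_0$ are small, there is an event $\mathcal E'\subset\mathcal E$ of probability at least $1-Ce^{-cn}$ on which $\|P_SE\|^2\le n/(4K)$ for all permitted $S$. On this event, for every $\Delta\in V_S-X\beta_0$,
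$$W_\Delta\succeq E'(I-P_S)E\succeq\frac n{4K}I.$$
Hence $\|\bar\Omega(W_\Delta)\|\le C$ in (4.1).

Take $\kappa$ from Lemma 4.3 with $\alpha=1/2$. The Hessian of $\rho$ is bounded below by $-I$, so $\rho(\Delta)\le\mathbb E_\zeta\rho(\Delta+\zeta)+q_S/2$. If $q_S\le\kappa n/2$, which holds for small $c_1$, then
$$\int_{V_S}e^{-\kappa\rho(\Delta)/2}\,d\mu\le(\pi n)^{q_S/2}\,\frac{\Gamma(\kappa n/2-q_S/2)}{\Gamma(\kappa n/2)}\le C^{q_S}.$$
The proof of (4.8) therefore gives $\mathbb E_0[1_{\mathcal E'}e^{U_S/2}]\le e^{Cq_S}$, now for $U_S=\sup_{V_S}(L+\kappa\rho)$. Consequently, for $D\ge D_0$,
$$N=\sum_S\int_{V_S}e^{L-Dr(S)+\kappa(\rho+r(S))/2}\,d\mu\quad\text{satisfies}\quad\mathbb E_0[1_{\mathcal E'}N^{1/2}]\le C.$$

On $\mathcal E'$, (4.1) at $\Delta=0$ and the signal bound give
$$\sum_S\int_{V_S}e^{L-Dr(S)-\lambda\|\mu\|_F}\,d\mu\ge e^{-C(r(S_0)+1)}.$$
Thus $\rho(\Delta)+r(S)\le M(r(S_0)+t)$ outside a set of expected posterior mass $Ce^{-t}$. For small $c_0$ this bound is at most $n/2$, and then $\|\Delta\|_F^2\le2\rho(\Delta)$. The covariance bounds follow from Lemmas 4.4(ii) and 4.6, as in the preceding proof. ∎

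### 4.3. Proofs of the optimality results

*Proof of Proposition 3.5.* We use the lemmas of Fano and Assouad (Tsybakov, 2009, Chapter 2).

(i) Take $\Sigma_0=I$. If $s\ge d$, form $\lfloor s/d\rfloor$ equal disjoint sets of groups in each column. Otherwise, form $s$ sets, each consisting of $\lfloor d/s\rfloor$ whole columns. This gives $s'\in[s/2,s]$ disjoint sets of blocks, of common size $N\ge Gd/(2s)$. Choosing one block from each set uses at most $\lceil s/d\rceil$ groups per column.

A fixed choice gives a normal means problem of dimension $s'p_*$, and hence the lower bound $s'p_*$. This suffices when $N$ is bounded. For large $N$, greedy packing gives $N^{s'/4}$ choices that pairwise differ in at least $s'/2$ sets. Give one coordinate of each chosen block the value $\delta\sqrt{\log N/n}$. The squared prediction distances and Kullback–Leibler divergences are comparable to $\delta^2s'\log N$. Fano's lemma with small $\delta$ completes the bound.

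(ii) Take $\beta_0=0$. Bounded $d$ is covered by a two-point argument. For large $d$, at least half of the symmetric sign matrices $H$ have $\|H\|\le C\sqrt d$. Greedy packing selects $e^{cd^2}$ of these at squared Frobenius distances at least $cd^2$. The matrices $I+\delta(n\vee d)^{-1/2}H$ lie in $\mathcal H(2)$ for small $\delta$, and their pairwise divergences are at most $C\delta^2d^2$. Apply Fano's lemma.

(iii) Put $k=\min(s,\lceil n/\log G\rceil)\le G^{1/4}$ and $\xi=k\log G/(4n)\le1/2$. Let $b$ have $k$ entries equal to $\sqrt{\xi/k}$, at uniformly chosen positions, and zeros elsewhere. For one response, compare $\mathcal N(0,I_n)$ with the mixture over $b$ of $\mathcal N(Xb,(1-\xi)I_n)$.

Average over a standard Gaussian $X$. Let $J$ be the overlap of the supports of two independent copies $b,\tilde b$. The usual Gaussian calculation gives
$$1+\mathbb E_X\chi^2=\mathbb E(1-b'\tilde b)^{-n}\le\mathbb Ee^{2n\xi J/k}\le\exp(k^2G^{-1}e^{2n\xi/k})\le e.$$
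So for some design the two laws have overlap at least $1/(2e)$. Choose between them independently in $\min(d,\lfloor s/k\rfloor)$ columns, with $\Sigma_0$ diagonal. Assouad's lemma gives the risk $c\,\xi^2\min(d,\lfloor s/k\rfloor)$, which is of the stated order. ∎

*Proof of Proposition 3.6.* (i) Take $G=p=1$, let $X$ be the first unit vector of $\mathbb R^n$, and set $\beta_0=0$ and $\Sigma_0=KI$. Let $e_1$ be the first unit vector of $\mathbb R^d$. Under the prior, put
$$\Omega=I+(e_1w'+we_1')/2,$$
where $w$ is uniform on the unit sphere of $e_1^\perp$. Then $\Sigma\in\mathcal H(2)$.

Write $E-\mu=(z,Z)$, where $z$ is the first column. The integrated likelihood is proportional to
$$\exp\{\langle E,\mu\rangle-\|\mu\|_F^2/2\}\,\Upsilon(\|Z'z\|/2),\qquad\Upsilon(x)=\mathbb Ee^{xw_2}.$$
A spherical cap of angle $\pi/3$ has measure at least $3^{-d}$, so $x/2-2d\le\log\Upsilon(x)\le x$. With probability tending to one, $\|E\|\le2\sqrt{Kd}$. The first column of $E$ has norm $o_P(\sqrt d)$, and its first row has norm $(1+o_P(1))\sqrt{Kd}$.

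For small $\epsilon$ it follows that $\Upsilon\le e^{d/2}$ on $\{\|\mu\|_F^2\le\epsilon d\}$. The remaining factor has unnormalized prior integral at most
$$\sum_Se^{-Dr(S)}(2\pi)^{s/2}\exp\{\|\mathrm{proj}_{V_S}E\|_F^2/2\}.$$
This is $O_P(1)$, since its $1/(2K)$th power has expectation at most $2$ by (1.2).

Now take $S=\{(1,1)\}$ and $\mu_{11}=h\in[\sqrt{Kd}/4,\sqrt{Kd}/4+1]$. Here $\|Z'z\|=h\sqrt{Kd}+o_P(d)$. The logarithm of the contribution of this set is at least
$$Kd/32-2d-o_P(d)=d-o_P(d).$$
Hence $\Pi(\|\mu\|_F^2\le\epsilon d\mid Y)\le e^{-d/2+o_P(d)}$.

(ii) Here $\ell=\log G\asymp n/\sqrt d$. Take columns of $X$ with norm $\sqrt n$, and set $\Sigma_0=I$ and
$$X\beta_0=hX_1\mathbf 1'/\sqrt n,\qquad h^2=d\ell.$$
Then $s_0=d$, and the signal bound holds because $h\le\ell$.

Both coefficient priors satisfy $\Pi(s=0)\ge1/2$ and $\Pi(s\ge d/2)\le e^{-cd\ell}$. For the elliptical prior this follows from (1.2), because the unnormalized mass of $S$ is at most $e^{-Dr(S)}(C\sqrt{nd}/\lambda)^{q_S}\le e^{-(D-1)r(S)}$.

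Put $\Sigma_1=\mathbb E_0Y'Y/n=I+h^2\mathbf 1\mathbf 1'/n$, whose largest eigenvalue is of order $d^{3/2}$. On $\mathcal N=\{\|\Sigma-\Sigma_1\|_F\le1/2\}$, the Kullback–Leibler divergence from the truth to the parameter $(0,\Sigma)$ is
$$\tfrac n2\{\log\det\Sigma_1+O(1)\}=O(n\log d).$$
Moreover, $\Pi(\mathcal N)\ge e^{-Cd^2\log d}$. For the inverse Wishart prior this follows from its density. For the spectral prior, place each eigenvalue within $1/(4\sqrt d)$ of its target and the eigenvector matrix within Frobenius distance $cd^{-3/2}$. The latter event has Haar measure at least $(c/d^2)^{d^2}$, by covering.

Jensen's and Markov's inequalities show that the prior integral of the full likelihood ratio is at least $e^{-O_P(n\log d)}$. Its part over $\{s\ge d/2\}$ has expectation at most $e^{-cn\sqrt d}$. Thus $\Pi(s<d/2\mid Y)\to1$. On this event at least $d/2$ columns of $\beta$ vanish, so the loss is at least $h^2d/2=d\,s_0\ell/2$. ∎

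## References

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* 43, 1986–2018.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces I*, 317–366.

Gao, C., van der Vaart, A. W. and Zhou, H. H. (2020). A general framework for Bayes structured linear models. *Ann. Statist.* 48, 2848–2878.

Jeong, S. and Ghosal, S. (2021). Unified Bayesian theory of sparse linear regression with nuisance parameters. *Electron. J. Stat.* 15, 3040–3111.

Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. *J. Multivariate Anal.* 10, 467–498.

Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011). Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39, 2164–2204.

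Matsuda, T. and Komaki, F. (2015). Singular value shrinkage priors for Bayesian prediction. *Biometrika* 102, 843–854.

Matsuda, T. and Strawderman, W. E. (2022). Estimation under matrix quadratic loss and matrix superharmonicity. *Biometrika* 109, 503–519.

Ning, B., Jeong, S. and Ghosal, S. (2020). Bayesian linear regression for multivariate responses under group sparsity. *Bernoulli* 26, 2353–2382.

Perlman, M. D. and Olkin, I. (1980). Unbiasedness of invariant tests for MANOVA and other multivariate problems. *Ann. Statist.* 8, 1326–1341.

Sarkar, P., Khare, K. and Ghosh, M. (2023). Posterior consistency in multi-response regression models with non-informative priors for the error covariance matrix in growing dimensions. arXiv:2305.13743.

Shen, Y. and Deshpande, S. K. (2022). Posterior contraction and uncertainty quantification for the multivariate spike-and-slab LASSO. arXiv:2209.04389.

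Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. *Bernoulli* 24, 3683–3710.

Zhang, R. and Ghosh, M. (2019). Ultra high-dimensional multivariate posterior contraction rate under shrinkage priors. arXiv:1904.04417.
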